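\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\BDC}{\mathrm{BDC}}
\newcommand{\PRC}{\mathrm{PRC}}
\newcommand{\trim}{\mathrm{trim}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Simple Construction of Linear-Time (nearly) Optimal Rate Codes
for the BDC and PRC Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubinstein proved that any family of codes for the Binary Deletion Channel
or the Poisson Repeat Channel, however inefficient, can be converted into a
family of almost the same rate with quasi-linear encoding and decoding.
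Pernice, Li and Wootters gave a simpler construction, which relies on
Dobrushin's capacity theorem and on codes for worst-case insertions and
deletions.

We give a short proof that needs neither tool. It uses the nested guard
bands of Tal, Pfister, Fazeli and Vardy, modified so that consecutive levels
are written in opposite symbols. Its only outside ingredient is a standard
code for bit flips. The resulting codes are encoded and decoded in linear
time, and fail with probability $\exp(-\Omega(n/\log^4 n))$ at block length
$n$.
\end{abstract}

\section{Introduction}

Code concatenation \cite{For66} is the classical way to make a good code
efficient. One sends many short inner codewords, decodes each of them by
brute force, and lets an outer code repair the few that come out wrong. For
this to work, the receiver has to know which part of the received word
belongs to which inner codeword.

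Channels with synchronisation errors withhold this information. The Binary
Deletion Channel $\BDC_p$, with $0<p<1$, drops each bit independently with
probability $p$. The Poisson Repeat Channel $\PRC_\lambda$, with
$\lambda>0$, replaces each bit by an independent
$\mathrm{Poisson}(\lambda)$ number of copies. In both cases the receiver
sees a single string with no marked boundaries. This paper describes a
simple way to recover almost all of the boundaries, well enough for
classical concatenation to go through.

\subsection{Previous Work}

We refer to \cite{CR21} for a survey of these channels. Mitzenmacher and
Drinea \cite{MD06} showed that the capacity of $\BDC_p$ is at least
$(1-p)/9$. Efficient codes of rate $(1-p)/120$ were found by Guruswami and
Li \cite{GL19}, and of rate $(1-p)/16$ by Con and Shpilka \cite{CS22}. Tal,
Pfister, Fazeli and Vardy \cite{TPFV22} reached the capacity of the BDC with
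polar codes, and Pfister and Tal \cite{PT21} extended their scheme to
insertions and substitutions.

The theorem that concerns us is due to Rubinstein \cite{Rub22}: any family
of codes for the BDC or the PRC can be made quasi-linear at an arbitrarily
small cost in rate. His codes fail with probability
$\exp(-\Theta(n^{1/6}))$. The proof repeatedly squares the message length,
with a Reed--Solomon code and two kinds of markers at each stage, and it
has to control the damage that inexact boundaries do to the inner decoder.

The simplest earlier proof we know is that of Pernice, Li and Wootters
\cite{PLW22}, which Con and Ribeiro \cite{CR25} later extended to other
channels. It approaches the capacity of every square-integrable repeat
channel, with quasi-linear decoding and failure probability
$e^{-\Omega(n)}$. Inner codewords are separated by runs of zeros. To keep
these runs recognisable, the inner code is made locally balanced, using
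Dobrushin's theorem \cite{Dob67} and the ergodic theorem. Missed and
spurious runs shift the later codewords, so the outer code must itself
correct insertions and deletions. That task is passed to the codes of
\cite{HS17,HRS19}, which combine a code for substitutions with
synchronisation strings and a fast approximation of edit distance.

\subsection{Main Contribution}

We prove Rubinstein's theorem in the following stronger form. The terms are
defined in Section \ref{sec:prelim}.

\begin{theorem}[Main Result]\label{thm:main}
Let $\mathcal F$ be any (possibly inefficient) family of codes of rate $R>0$
for $\BDC_p$ or for $\PRC_\lambda$, and let $\eps>0$. Then $\mathcal F$ can
be converted into a family of codes for the same channel, of rate at least
$R-\eps$, whose code of block length $n$ has a deterministic encoder and
decoder running in time $O(n)$ and decoding failure probability
$\exp(-\Omega(n/\log^4 n))$.
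\end{theorem}

The implied constants depend on the channel, on $\mathcal F$ and on $\eps$.
Taking $R$ close to the capacity gives linear-time codes of nearly optimal
rate. We are not aware of an earlier linear-time decoder at these rates.

Our main aim, however, is the simplicity of the proof. It consists of four
short lemmas and treats both channels at once. It assumes nothing about the
form of the inner codewords, and it uses no information theory. The only
result we quote is the existence of efficient high-rate codes for bit flips
(Theorem \ref{thm:outer}). Everything that concerns synchronisation is
proved here.

\subsection{An Overview of the Guard Bands of Tal et al.}

Our starting point is a device from \cite{TPFV22}. The encoder there halves
a polar codeword, places a run of zeros (a \emph{guard band}) between the
halves, and continues in each half. The receiver undoes this by trimming the
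zeros from both ends of its string, cutting it in the middle, and continuing
in each half. The recursion stops at blocks of length polynomial in $n$,
where all cuts are correct with high probability. Trimming also removes
zeros that belong to the data, so the position of the next cut depends on
what was sent.

The nested bands and the trim-and-halve decoder are taken from
\cite{TPFV22}. Delimiters that use both symbols appear, in other forms, in
\cite{PT21,Rub22}.

\subsection{Sketch of the Proof}

We make two changes to this device. First, we put bands at the two ends as
well as in the middle, and we alternate the symbol from level to level. Four
inner codewords $c_1,\dots,c_4$ are sent as
\[
1^{b_2}\;\underbrace{0^{b_1}\,c_1\,0^{b_1}\,c_2\,0^{b_1}}\;
1^{b_2}\;\underbrace{0^{b_1}\,c_3\,0^{b_1}\,c_4\,0^{b_1}}\;1^{b_2}.
\]
If the receiver cuts anywhere in the middle run of ones and trims the ones
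from both halves, it is left with exactly the outputs of the two bracketed
words, provided their outer bands were not deleted entirely. Whether a step
succeeds therefore depends only on lengths, and never on the data.

Second, we continue the recursion down to inner codewords of constant
length. Some cuts will now be wrong. But the decoder always produces the
right number of pieces, and a wrong cut spoils only the pieces that descend
from it. The others stay in their correct positions, so an outer code for
bit flips is enough.

At the last level, trimming does remove zeros from the output of an inner
codeword. The receiver tries all the ways of putting them back and obtains a
short list of messages. Passing to a slightly smaller inner code leaves only
the correct message on the list.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and states the outer code. Section
\ref{sec:step} describes the recursive step. Section \ref{sec:construction}
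supplies the base of the recursion and derives Theorem \ref{thm:main}. The
probability estimate for the recursive step is proved in Section
\ref{sec:analysis}, and Section \ref{sec:discussion} contains closing
remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Average-case Codes}

Both channels replace each input bit by $X$ copies of itself, independently
for different bits. For $\BDC_p$ we have $X\sim\mathrm{Bernoulli}(1-p)$, and
for $\PRC_\lambda$ we have $X\sim\mathrm{Poisson}(\lambda)$. We fix one of
the channels, write $\Ch(w)$ for its output on the input $w$, and set
$\mu=\Ex X>0$.

\begin{definition}
A \emph{code} with message length $k$ and block length $m$ is a pair of maps
$E:\{0,1\}^k\to\{0,1\}^m$ and $D:\{0,1\}^*\to\{0,1\}^k$. Its \emph{rate} is
$k/m$, and its \emph{decoding failure probability} (DFP) is
\[
\max_x\ \Pr\left[D(\Ch(E(x)))\ne x\right].
\]
A \emph{family of codes} is a sequence of codes whose message lengths tend
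to infinity and whose DFPs tend to zero. Its rate is the limit superior of
their rates.
\end{definition}

A code with DFP below $1/2$ has an injective encoder, so the rate of a
family is at most $1$.

\begin{definition}
For a bit $\sigma$, let $\trim_\sigma(y)$ be the string $y$ with all leading
and trailing $\sigma$'s removed. The \emph{trimmed DFP} of a code $(E,D)$ is
\[
\max_x\ \Pr\left[D(\trim_0(\Ch(E(x))))\ne x\right].
\]
\end{definition}

Note that $\trim_\sigma(\sigma^i y\sigma^j)=\trim_\sigma(y)$ for all
$i,j\ge0$.

\subsection{Probability Inequalities}

For both channels, $\Ex e^{sX}\le\exp(\mu(e^s-1))$ for every real $s$. This
is an equality in the Poisson case, and it follows from $1+t\le e^t$ in the
Bernoulli case. Letting $s\to-\infty$, and using $e^s-1\le s+s^2$ for
$|s|\le1$, we get
\begin{equation}\label{eq:mgf}
\Pr[X=0]\le e^{-\mu},
\qquad\qquad
\Ex e^{sX}\le e^{\mu(s+s^2)}\quad\text{for } |s|\le1 .
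\end{equation}
We will need no other property of $X$.

\subsection{The Outer Code}

We use the linear-time codes of Spielman \cite{Spi96}, in the high-rate form
given by Guruswami and Indyk. As usual for these codes, time is measured on
a RAM with words of logarithmic size.

\begin{theorem}[{\cite[Theorem 5]{GI05}}]\label{thm:outer}
For every $0<\eps<1$ there are $\beta>0$ and explicit binary codes of
arbitrarily large block lengths $L$, with message length at least
$(1-\eps)L$, that can be encoded in time $O(L)$ and decoded from any
$\beta L$ or fewer bit flips in time $O(L)$.
\end{theorem}

\section{Recursive Step}\label{sec:step}

Throughout this section $(E_0,D_0)$ is a code with message length $k_0$ and
block length $m$. We call its messages \emph{letters}. For each $h\ge1$ we
define an encoder $E_h$ and a decoder $D_h$ for sequences of $2^h$ letters.
They recover most of the letters in their correct positions, in the
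following sense.

\begin{theorem}[Recursive Step]\label{thm:step}
Suppose that $m\ge\max\{8^4,(16/\mu)^2\}$ and that $(E_0,D_0)$ has trimmed
DFP $q_0$. Set
\[
\eta=3q_0+\frac{10^4}{\mu\sqrt m}.
\]
Then for every $H\ge1$:
\begin{enumerate}
\item The block length of $E_H$ is at most $(1+8m^{-1/4})\,2^Hm$.
\item For every sequence $x$ of $2^H$ letters and every $\gamma>0$, the
probability that $D_H(\Ch(E_H(x)))$ differs from $x$ in more than
$\gamma2^H$ positions is at most $\exp\left(-(\gamma-\eta)2^H/H^4\right)$.
\end{enumerate}
\end{theorem}

\subsection{Guard Bands}

Let $\sigma_h=h\bmod2$. For $h\ge1$, the guard band $G_h$ consists of
\[
b_h=\left\lceil\frac{2^h m^{3/4}}{h^2}\right\rceil
\]
copies of the bit $\sigma_{h-1}$. If $x'$ and $x''$ are sequences of
$2^{h-1}$ letters, we define
\[
E_h(x'x'')=G_h\;E_{h-1}(x')\;G_h\;E_{h-1}(x'')\;G_h .
\]
The block lengths satisfy $n_0=m$ and $n_h=2n_{h-1}+3b_h$. Hence
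\begin{equation}\label{eq:length}
\frac{n_h}{2^hm}=1+3\sum_{j=1}^h\frac{b_j}{2^jm}
\le1+3\sum_{j\ge1}\left(\frac{m^{-1/4}}{j^2}+\frac1{2^jm}\right)
\le1+8m^{-1/4},
\end{equation}
which proves the first part of Theorem \ref{thm:step}.

\subsection{Trimming and Halving}

The decoder is the following recursive procedure.

\begin{quote}
\textbf{$\mathrm{Parse}(h,y)$.} Let $z=\trim_{\sigma_h}(y)$. If $h=0$,
return $D_0(z)$. Otherwise write $z=z'z''$ with
$|z'|=\lfloor|z|/2\rfloor$, and return $\mathrm{Parse}(h-1,z')$ followed by
$\mathrm{Parse}(h-1,z'')$.
\end{quote}

For $h\ge1$ we set $D_h(y)=\mathrm{Parse}(h,y)$. It returns exactly $2^h$
letters on every input.

Fix $H$ and a transmitted sequence of $2^H$ letters, and place the letters
at the leaves of a complete binary tree of height $H$. A node $v$ of height
$h$ corresponds to one call $\mathrm{Parse}(h,\cdot)$. It also corresponds
to a segment of the codeword, namely the $E_h$-encoding of the letters below
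$v$. Let $Y_v$ be the part of the channel output that comes from this
segment. If $v$ has children $u,w$, then
\[
Y_v=\sigma^{g_1}\;Y_u\;\sigma^{g_2}\;Y_w\;\sigma^{g_3},
\qquad\sigma=\sigma_{h-1},
\]
where $g_1,g_2,g_3$ are the received lengths of the three guard bands. Put
$A=g_1+|Y_u|$ and $B=|Y_w|+g_3$.

\begin{definition}
An internal node is \emph{good} if $g_1\ge1$, $g_3\ge1$ and $|A-B|\le g_2$.
A leaf $v$ is \emph{good} if $D_0(\trim_0(Y_v))$ is the letter at $v$. All
other nodes are \emph{bad}.
\end{definition}

Whether $v$ is good is determined by the noise in its own segment,
regardless of what the decoder does elsewhere.

\begin{lemma}\label{lem:parse}
If all nodes on the path from the root to a leaf are good, then $D_H$
returns the correct letter at that leaf.
\end{lemma}

\begin{proof}
We show by induction along the path that the call at a node $v$ of height
$h$ receives a string of the form $\sigma_h^i\,Y_v\,\sigma_h^j$. At the root
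this holds with $i=j=0$.

Suppose it holds at a good internal node $v$, and let $\sigma=\sigma_{h-1}$.
Since $g_1,g_3\ge1$, the string $Y_v$ begins and ends with
$\sigma\ne\sigma_h$. So trimming yields $z=Y_v$. Since $|A-B|\le g_2$,
\[
A\le\left\lfloor\frac{A+g_2+B}{2}\right\rfloor\le A+g_2 .
\]
Thus $z'=\sigma^{g_1}Y_u\sigma^{t}$ and
$z''=\sigma^{g_2-t}Y_w\sigma^{g_3}$ for some $0\le t\le g_2$. This is the
claim for the two children.

At the leaf $v$, the call therefore returns
$D_0(\trim_0(0^iY_v0^j))=D_0(\trim_0(Y_v))$, which is correct because $v$ is
good.
\end{proof}

To prove the second part of Theorem \ref{thm:step}, it remains to count the
leaves whose paths meet a bad node. We do this in Section
\ref{sec:analysis}.

\section{The Recursive Construction}\label{sec:construction}

\subsection{The Base of the Recursion}

Theorem \ref{thm:step} asks for a code with small trimmed DFP. That trimming
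costs little information was observed in \cite{TPFV22,PLW22}. We prove a
version for a single given code, by the standard method of turning list
decoding into unique decoding with a random hash (see, for example,
\cite{Lan04}).

\begin{lemma}\label{lem:base}
Let $(E,D)$ have message length $k$, block length $m$ and DFP $\delta$. Let
$r=\lceil5\log_2m\rceil$ and suppose that $k>r+1$. Then some $2^{k-r-1}$ of
its codewords form a code $(E_0,D_0)$ with trimmed DFP at most
$\delta+(\mu+2)/m$. The decoder $D_0$ is constant on strings of length at
least $m^2$.
\end{lemma}

\begin{proof}
For a string $z$ with $|z|<m^2$, let
\[
\List(z)=\left\{D(0^iz0^j)\ :\ 0\le i,j<m^2\right\},
\]
and let $\List(z)$ be empty for longer $z$. Every list has at most $m^4$
elements. For a message $x$, write $Y_x=\Ch(E(x))$ and $T_x=\trim_0(Y_x)$.
If $|Y_x|<m^2$, then $D(Y_x)\in\List(T_x)$. Since $\Ex|Y_x|=\mu m$, Markov's
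inequality gives
\[
\Pr\left[x\notin\List(T_x)\right]\le\delta+\mu/m .
\]

Colour the messages independently and uniformly with $2^r\ge m^5$ colours.
Let $f(x)$ be the probability, over the channel, that $\List(T_x)$ contains
a message other than $x$ with the same colour as $x$. The lists do not
depend on the colouring, so the expectation of $f(x)$ over colourings is at
most $m^4/2^r\le1/m$. Fix a colouring for which the average of $f$ over all
messages is at most $1/m$. At least half of the messages have $f(x)\le2/m$,
and among them there is a set $S$ of $2^{k-r-1}$ messages of one colour.

Identify $S$ with $\{0,1\}^{k-r-1}$, and let $E_0$ be the restriction of $E$
to $S$. Let $D_0(z)$ be the element of $\List(z)\cap S$ if there is exactly
one, and a fixed element of $S$ otherwise. For $x\in S$ we have
$\Pr[D_0(T_x)\ne x]\le\delta+\mu/m+f(x)$, as required.
\end{proof}

We apply the lemma to just one code of $\mathcal F$, which does not depend
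on the final block length. So $E_0$ and $D_0$ are tables of constant size,
and $S$ can be found by a search of constant size.

\subsection{Completing the Construction}

We now prove Theorem \ref{thm:main}. We may assume $\eps<1$, and it is
enough to reach rate $R-4\eps$. Take $\beta$ from Theorem \ref{thm:outer}
and set $\gamma=\beta\eps/2$.

\paragraph{The inner code.}
Apply Lemma \ref{lem:base} along a sequence of codes of $\mathcal F$ whose
rates tend to $R$. Then $m\to\infty$, $k_0/m\to R$ and $q_0\to0$, so
$\eta\to0$. We can therefore fix one code $(E_0,D_0)$ to which Theorem
\ref{thm:step} applies, with
\[
k_0/m\ge(1-\eps)R,\qquad 8m^{-1/4}\le\eps,\qquad\eta\le\gamma/2 .
\]

\paragraph{Encoding and decoding.}
Take an outer code of any length $L\ge k_0$ from Theorem \ref{thm:outer}.
Choose $H\ge1$ so that $L/\eps\le k_02^H<2L/\eps$, and let
$J=\lfloor k_02^H/L\rfloor$. (We use several outer codewords only so that
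the lengths fit.) A message consists of $J$ messages of the outer code. We
encode each of them, join the results, pad with zeros to $k_02^H$ bits, read
these as $2^H$ letters, and apply $E_H$. To decode, we apply $D_H$ and then
the outer decoder to each of the $J$ words. The block length is
$n=n_H=\Theta(2^H)$, which tends to infinity with $L$.

\paragraph{Rate.}
We have $JL\ge k_02^H-L\ge(1-\eps)k_02^H$. So the rate is at least
\[
\frac{(1-\eps)JL}{(1+\eps)2^Hm}
\ge\frac{(1-\eps)^3R}{1+\eps}\ge(1-\eps)^4R\ge R-4\eps .
\]

\paragraph{Failure probability.}
If $D_H$ gets at most $\gamma2^H$ letters wrong, then at most
$\gamma k_02^H<\beta L$ bits are wrong in total, and every outer word is
decoded correctly. By Theorem \ref{thm:step}, the DFP is at most
\[
\exp\left(-\frac{\gamma2^H}{2H^4}\right)
=\exp\left(-\Omega\left(\frac{n}{\log^4n}\right)\right).
\]

\subsection{Encoding and Decoding Complexity}

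The outer code takes time $O(JL)=O(n)$ in each direction. The encoder $E_H$
writes the bands and the inner codewords from left to right in time $O(n)$.

To run $D_H(y)$, represent each substring of $y$ by its two endpoints. There
are fewer than $2^{H+1}$ calls to $\mathrm{Parse}$. Each takes constant
time, plus time proportional to the number of bits that it trims. No bit is
trimmed twice, so the total is $O(n+|y|)$. Finally, let the decoder give up
if $|y|>3\mu n$. By \eqref{eq:mgf} with $s=1$, this has probability at most
$e^{2\mu n}e^{-3\mu n}=e^{-\mu n}$, which does not change the form of the
DFP bound. The decoder then always runs in time $O(n)$. This proves Theorem
\ref{thm:main}, given Theorem \ref{thm:step}. \qed

\section{Analysis of Decoding Failures}\label{sec:analysis}

We prove the second part of Theorem \ref{thm:step}. The transmitted letters
are fixed and arbitrary, and all probabilities are over the channel.

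\subsection{Failure of a Single Node}

By definition, a leaf is bad with probability at most $q_0$.

\begin{lemma}\label{lem:node}
A node of height $h\ge1$ is bad with probability at most
\[
q_h:=4\exp\left(-\frac{\mu\sqrt m}{8}\cdot\frac{2^h}{h^4}\right).
\]
\end{lemma}

\begin{proof}
The variables $A$, $B$ and $g_2$ are independent. Each of $A$ and $B$ is a
sum of $n_{h-1}+b_h$ independent copies of $X$, and $g_2$ is a sum of $b_h$
copies. Together these are $n_h$ copies. For $s=b_h/(2n_h)$, inequality
\eqref{eq:mgf} gives
\[
\Pr[A-B>g_2]\le\Ex e^{s(A-B-g_2)}
\le e^{\mu(n_hs^2-b_hs)}=e^{-\mu b_h^2/(4n_h)} .
\]
By symmetry, the same bound holds for the event $B-A>g_2$. It also holds for
each of the events $g_1=0$ and $g_3=0$, whose probabilities are at most
$e^{-\mu b_h}$. Since $m\ge8^4$, inequality \eqref{eq:length} gives
$n_h\le2^{h+1}m$. Hence $b_h^2/(4n_h)\ge\sqrt m\,2^h/(8h^4)$, and a union
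bound over the four events finishes the proof.
\end{proof}

\subsection{Combining the Levels}

For a node $v$, let $Z_v$ be the number of leaves in its subtree whose path
to $v$, including both ends, contains a bad node. Write $Z$ for the value at
the root. By Lemma \ref{lem:parse}, the decoder $D_H$ gets at most $Z$
letters wrong.

\begin{lemma}\label{lem:count}
For every $\theta>0$,
\[
\ln\Ex e^{\theta Z}\le\theta2^H\sum_{h=0}^Hq_he^{\theta2^h}.
\]
\end{lemma}

\begin{proof}
Let $M_h\ge1$ be the largest value of $\Ex e^{\theta Z_v}$ over the nodes of
height $h$. Let $v$ have height $h\ge1$ and children $u,w$. Then
$Z_v=Z_u+Z_w$ if $v$ is good, and $Z_v=2^h$ if $v$ is bad. In both cases
\[
e^{\theta Z_v}\le e^{\theta Z_u}e^{\theta Z_w}
+\mathbf 1[v\text{ is bad}]\left(e^{\theta2^h}-1\right).
\]
The variables $Z_u$ and $Z_w$ are independent, because they depend on the
noise in disjoint segments. Taking expectations and using $e^t-1\le te^t$,
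\[
M_h\le M_{h-1}^2+\theta2^hq_he^{\theta2^h}
\le M_{h-1}^2\exp\left(\theta2^hq_he^{\theta2^h}\right).
\]
That is,
$2^{-h}\ln M_h\le2^{-(h-1)}\ln M_{h-1}+\theta q_he^{\theta2^h}$. At the
leaves, $\ln M_0\le q_0(e^\theta-1)\le\theta q_0e^\theta$. Adding these
inequalities proves the lemma.
\end{proof}

Now take $\theta=H^{-4}$. Then $\theta\le1$, and $\theta2^h\le2^h/h^4$ for
$1\le h\le H$. We also have $\mu\sqrt m/8-1\ge\mu\sqrt m/16$ by the
assumption on $m$. Using $e^{-t}\le1/t$ and $\sum_{h\ge1}h^4/2^h=150$, we
obtain
\[
\sum_{h=0}^Hq_he^{\theta2^h}
\le3q_0+4\sum_{h\ge1}\exp\left(-\frac{\mu\sqrt m}{16}\cdot\frac{2^h}{h^4}\right)
\le3q_0+\frac{64\cdot150}{\mu\sqrt m}\le\eta .
\]
By Lemma \ref{lem:count} and Markov's inequality,
\[
\Pr\left[Z>\gamma2^H\right]\le e^{-\theta\gamma2^H}\,\Ex e^{\theta Z}
\le\exp\left(-(\gamma-\eta)2^H/H^4\right).
\]
This completes the proof of Theorem \ref{thm:step}, and with it the proof of
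Theorem \ref{thm:main}. \qed

\section{Discussion}\label{sec:discussion}

The guard bands reduce the synchronisation problem to the correction of bit
flips, and the outer code enters only as a black box. If quasi-linear time
is enough, Theorem \ref{thm:outer} can be replaced by any binary code of
rate close to $1$ that corrects a constant fraction of bit flips in
quasi-linear time.

Our failure probability is smaller than that of \cite{Rub22}, but larger
than the $e^{-\Omega(n)}$ of \cite{PLW22}, whose result also covers more
channels. The loss comes from the factor $h^{-2}$ in $b_h$, which keeps the
total length of the bands small. We do not know whether an equally simple
decoder can reach $e^{-\Omega(n)}$.

Unlike \cite{Rub22}, we pass to a subcode of the given inner code, which
costs $O(\log m)$ of its message bits. As in \cite{Rub22,PLW22}, the inner
code is handled by brute force, so the constants in the running time are
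very large. Obtaining a good dependence on the gap to capacity is a separate
problem, which this construction does not address.

\end{document}
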